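\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,url}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\ang}[1]{\langle #1\rangle}

\title{Optimal Zero Density Theorems for $L$-functions in Short Intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $L$ be an $L$-function of degree $d$ with $L(\frac12+it)\ll t^{(1-2\alpha_0)d/4+\epsilon}$, and let $0<\alpha<\alpha_0$. We show that for all large $t$ a positive proportion of the zeros with imaginary part in $[t-h,t+h]$ have real part in $[\alpha,1-\alpha]$, once $\pi h>\max(1-2\alpha,\alpha)\log\frac{e}{\alpha_0-\alpha}$. This extends a theorem of Fiori from $\zeta$ to every cuspidal $L$-function on $\mathrm{GL}(n)$ over $\mathbb Q$, and replaces an interval of length about $1/(\alpha_0-\alpha)$ by one of length about its logarithm. For a holomorphic newform and $h\geq2$, more than $10\%$ of these zeros have real part in $[\frac1{16},\frac{15}{16}]$. We also show that, for general $L$-functions, the range of $\alpha$, the limiting proportion and the leading term of the length are all best possible.
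\end{abstract}

\maketitle

In this article we determine how many of the zeros of an $L$-function in a short interval must keep away from the edge of the critical strip, and how short the interval may be.

By an \emph{$L$-function} we mean a non-zero Dirichlet series $L(s)=\sum a_nn^{-s}$, absolutely convergent for $\Re(s)>1$, whose product with some non-zero polynomial is entire of finite order, and for which $\gamma(s)L(s)$ is a unimodular constant times $\overline{\gamma(1-\bar s)L(1-\bar s)}$. Here $\gamma(s)=Q^s\prod_j\Gamma(\lambda_js+\omega_j)$ with $Q,\lambda_j>0$, and the degree is $d=2\sum\lambda_j>0$. No Euler product is assumed. Counting zeros $\rho$ of $L$ with multiplicity, we write
\begin{itemize}
\item $N(t-h,t+h)$ for the number with $|\Im(\rho)-t|\leq h$;
\item $N(t-h,t+h,\alpha)$ for the number of these with $\Re(\rho)>1-\alpha$;
\item $M(t-h,t+h,\alpha)$ for the number of these with $\alpha\leq\Re(\rho)\leq1-\alpha$.
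\end{itemize}
We also put
\[ \mu(\sigma)=\limsup_{t\to+\infty}\frac{\log|L(\sigma+it)|}{\log t},\qquad \alpha_L=\frac12-\frac{2\mu(1/2)}{d}. \]
Thus $\alpha_L>0$ is subconvexity, and $\alpha_L=1/2$ is the Lindel\"of hypothesis. For $0<\alpha<\alpha_0\leq 1/2$ set
\begin{equation}\label{eq:constants}
\kappa=\frac{\alpha_0-\alpha}{1/2-\alpha},\qquad h_0=\frac{\max(1-2\alpha,\alpha)}{\pi}\log\frac{e}{\alpha_0-\alpha}.
\end{equation}

We begin with the most concrete consequence of our results.

\begin{corollary}\label{cor:simple}
Suppose $0<\alpha<\alpha_0\leq\alpha_L$. As $t\to\infty$, uniformly for $\max(1,h_0)\leq h\leq t/2$,
\[ \frac{M(t-h,t+h,\alpha)}{N(t-h,t+h)}\geq\kappa\,\frac{h-h_0}{h+1/2}-o(1). \]
This applies unconditionally in the following cases.
\begin{enumerate}
\item The $L$-function of a holomorphic newform, with $\alpha_0=1/6$; see Table~\ref{tab:values}.
\item The standard $L$-function of a unitary cuspidal representation of $\mathrm{GL}(n)$ over $\mathbb Q$, with $\alpha_0=1/(8n^3)$. For $\alpha=1/(16n^3)$ the proportion is positive when $h\geq2+\log n$.
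\end{enumerate}
\end{corollary}

This follows from Theorem~\ref{thm:main} and the count \eqref{eq:total} of all zeros. In (1) we use $\mu(1/2)\leq1/3$, proved by Good \cite{Good} in level one and by Booker, Milinovich and Ng \cite{BMN} in every level. In (2) subconvexity is due to Nelson \cite{Nelson}. We use the sharper bound $\mu(1/2)\leq(1-\delta)n/4$ of Yang \cite[Corollary~1.2]{Yang}, where $1/\delta=n(n+1)(3n-1)\leq4n^3$. Then $h_0\leq\pi^{-1}\log(16en^3)<1.21+\log n$.

\begin{table}[h]
\caption{Values for Corollary~\ref{cor:simple} with $\alpha_0=1/6$. We round $h_0$ up and the proportions down. The last column is the least $h$ for which \cite{Fiori} tabulates a positive proportion for $\zeta$.}\label{tab:values}
\begin{tabular}{|cc|ccc|c|}
\hline
$\alpha$&$h_0$&$h=2$&$h=10$&$h=100$&\cite{Fiori}\\
\hline
$0.166$&$1.768$&$0.0001$&$0.0015$&$0.0019$&--\\
$1/7$&$1.078$&$0.0246$&$0.0566$&$0.0656$&$100$\\
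$1/8$&$0.998$&$0.0445$&$0.0952$&$0.1094$&$10$\\
$1/10$&$0.945$&$0.0703$&$0.1437$&$0.1642$&$5$\\
$1/16$&$0.909$&$0.1039$&$0.2061$&$0.2347$&$5$\\
\hline
\end{tabular}
\end{table}

The closest earlier work is that of Fiori \cite{Fiori}, who proves such a statement for $\zeta$, with $\alpha<1/6$ and explicit constants. He subtracts an upper bound for the zeros near the edge from a lower bound for all zeros. Both bounds lose a fixed multiple of $\log t$, so this requires $h\gg1/\kappa$. For $\zeta$, Bourgain's bound $\mu(1/2)\leq13/84$ \cite{Bourgain} lets us take $\alpha_0=4/21$. However, the case of $\zeta$ has since been overtaken. OpenAI \cite{OpenAI} obtained the zero-free half-plane $\Re(s)>7/8$. Alp\"oge, with Claude, then released a formal proof of the Riemann hypothesis for Dirichlet $L$-functions (see \cite{Banks}), and proofs for Dedekind zeta functions and finite order Hecke characters have been announced \cite{Liu}. We claim nothing new for those functions. For a general cusp form on $\mathrm{GL}(n)$ with $n\geq2$ we know of no zero-free half-plane (see \cite{Sono}), and there Corollary~\ref{cor:simple} appears to be new.

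The link between growth and local zero counts goes back to Backlund and Littlewood (see \cite[\S\S9.9, 13.5]{Titchmarsh}), and Littlewood's lemma gives the proportion $\kappa$ as $h\to\infty$. The point of our main theorem is its dependence on $h$.

\begin{theorem}[Central zeros]\label{thm:main}
Suppose $0<\alpha<\alpha_0\leq\alpha_L$. As $t\to\infty$, uniformly for $0\leq h\leq t/2$,
\[ M(t-h,t+h,\alpha)\geq\bigl(\kappa(h-h_0)-o(1+h)\bigr)\frac{d\log t}{\pi}. \]
Conversely, if $M(t-h,t+h,\alpha)\gg\log t$ for some fixed $\alpha,h>0$ and all large $t$, then $\alpha_L>0$.
\end{theorem}

The converse is in the spirit of work of Heath-Brown \cite{HB} and of Soundararajan and Thorner \cite{ST}. It shows that subconvexity is a necessary hypothesis. Our second theorem shows that the inequality is sharp. Write $x_+=\max(x,0)$.

\begin{theorem}[Optimality]\label{thm:optimal}
Let $0<\alpha<\alpha_0<1/2$ and $h,\epsilon>0$, and put
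\[ h_1=\frac{1-2\alpha}{\pi}\log\max\Bigl(1,\frac1\kappa-2\Bigr). \]
For every sufficiently large $d$ divisible by $4$ there is an entire function $L$ of degree $d$ in the Selberg class with $\alpha_L\geq\alpha_0$ and
\[ \liminf_{t\to\infty}\frac{\pi M(t-h,t+h,\alpha)}{d\log t}\leq\kappa(h-h_1)_++\epsilon. \]
If $\alpha\leq1/3$ then $h_1>h_0-0.9$. Moreover, for $0<\alpha'<\alpha$ there is $c=c(\alpha,\alpha')>0$ such that the right side may be replaced by $\epsilon$ whenever $\pi h\leq\alpha'\log\frac{c}{\alpha_0-\alpha}$.
\end{theorem}

The Selberg class consists of the $L$-functions with no pole except possibly at $1$, with $\Re(\omega_j)\geq0$ and $a_n\ll_\epsilon n^\epsilon$, and with $\log L(s)=\sum b_nn^{-s}$, where $b_n$ is supported on prime powers and is $O(n^\theta)$ for some $\theta<1/2$. To give our examples an Euler product we use the result of \cite{OpenAI} that $\zeta(s)\neq0$ for $\Re(s)>7/8$. Without that input the same proof gives entire $L$-functions with bounded coefficients.

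Thus, for $\alpha\leq1/3$, Theorem~\ref{thm:main} is optimal for every $h$ up to a shift of $h$ by $0.9$. Letting $\kappa\to0$ shows that no positive constant independent of $L$ is possible when $\alpha\geq\alpha_0$. We also find the shortest admissible interval.

\begin{corollary}\label{cor:threshold}
For $0<\alpha<\alpha_0<1/2$, let $h^*$ be the infimum of those $h$ for which $\liminf_t M(t-h,t+h,\alpha)/(d\log t)$ is bounded away from zero over all $L$ with $\alpha_L\geq\alpha_0$. If $\alpha\leq1/3$ then $h_0-0.9<h^*\leq h_0$. For every fixed $\alpha$,
\[ h^*\sim\frac{\max(1-2\alpha,\alpha)}{\pi}\log\frac1{\alpha_0-\alpha}\qquad(\alpha_0\downarrow\alpha). \]
\end{corollary}
\begin{proof}
Theorem~\ref{thm:main} gives $h^*\leq h_0$. Theorem~\ref{thm:optimal} gives $h^*\geq h_1$, and $\pi h^*\geq\alpha'\log\frac c{\alpha_0-\alpha}$ for each $\alpha'<\alpha$.
\end{proof}

The same method sharpens the upper bound near the edge.

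\begin{theorem}[Zeros near the edge]\label{thm:edge}
Suppose $0<\alpha<r\leq1/2$. As $t\to\infty$, uniformly for $0\leq h\leq t/2$,
\[ N(t-h,t+h,\alpha)\leq\Bigl(\frac{\mu(1-r)}{r-\alpha}\Bigl(h+\frac{2r}\pi\Bigr)+o(1+h)\Bigr)\frac{\log t}{\pi}. \]
\end{theorem}

The coefficient of $\log t$ in \cite[Theorem~3]{Fiori} has this shape, with $0.891\ldots$ in place of $2r/\pi=0.318\ldots$ for $r=1/2$, and $0.517\ldots$ in place of $0.181\ldots$ for $r=2/7$. Proposition~\ref{prop:explicit} is a fully explicit version for Euler products.

The article is arranged as follows.
\begin{itemize}
\item Section~\ref{sec:limits} turns the problem into one about subharmonic functions.
\item Sections~\ref{sec:edge} and~\ref{sec:rect} prove Theorems~\ref{thm:edge} and~\ref{thm:main}. Both use the kernel of Ford's zero detector \cite{Ford}, one of the detectors suggested in \cite{Fiori}. For Theorem~\ref{thm:main} we reflect it in the critical line, so that it weights central zeros positively and all others negatively.
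\item Section~\ref{sec:extremal} constructs the examples for Theorem~\ref{thm:optimal}.
\item Appendix~\ref{sec:kernels} collects the elementary properties of our kernels.
\end{itemize}

Several questions remain. We do not compute how large $t$ must be in Theorem~\ref{thm:main}. Our examples have large degree and are built analytically, so they do not exclude better results for automorphic $L$-functions. For those the full range $\alpha<1/2$ is expected, and we do not prove it. Theorem~\ref{thm:optimal} shows that a proportion independent of $L$ in that range cannot follow from a fixed subconvex exponent and the Selberg axioms alone.

\section{Limit measures}\label{sec:limits}

Throughout, $z=x+iy$ and $s=\sigma+it$. Call a subharmonic function $v$ on $\mathbb C$ a \emph{profile} if $v(-\bar z)=v(z)$, $v(z)=|x|$ for $|x|\geq1/2$, and $v$ is bounded above for $|x|\leq1/2$. Its \emph{measure} is $\nu=\frac12\Delta v$. For $a\geq0$ we say that $v$ has \emph{height at most $a$} if $v(iy)\leq a$ for all $y$. By the Phragm\'en--Lindel\"of principle this implies $v(z)\leq|x|+a$.

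Given an $L$-function, put
\[ v_t(z)=x+\frac{2\log|L(\frac12+it+z)|}{d\log t},\qquad \nu_t=\frac{2\pi}{d\log t}\sum_\rho\delta_{\rho-1/2-it}. \]
On any fixed disc, $v_t$ is subharmonic with $\frac12\Delta v_t=\nu_t$ when $t$ is large. We use the standard fact \cite[Theorem~4.1.9]{Hormander} that a sequence of subharmonic functions on a domain, locally uniformly bounded above, either tends locally uniformly to $-\infty$ or has a subsequence converging in $L^1_{\rm loc}$ to a subharmonic function. Rudnick \cite{Rudnick} uses it similarly for zeros of modular forms.

\begin{lemma}\label{lem:compact}
Every sequence $t\to\infty$ has a subsequence along which $v_t$ converges in $L^1_{\rm loc}$ to a profile $v$, and $\nu_t$ converges vaguely to its measure. Moreover
\begin{equation}\label{eq:vmu} v(z)\leq|x|+\tfrac2d\mu(\tfrac12+|x|). \end{equation}
\end{lemma}
\begin{proof}
By Stirling's formula and Phragm\'en--Lindel\"of, $\mu$ is convex, vanishes for $\sigma\geq1$, and equals $d(\frac12-\sigma)$ for $\sigma\leq0$. Also $L(\sigma+it)\ll t^{\mu(\sigma)+\epsilon}$ locally uniformly in $\sigma$. For large $x$ the first non-zero term of the series dominates, so $v_t(z)\to x$. Hence a subsequence converges to a subharmonic $v$ with $v\leq x+\frac2d\mu(\frac12+x)$. On $x>1/2$ the function $v-x$ is at most $0$ and vanishes for large $x$, so it vanishes throughout. Upper semicontinuity extends this to $x=1/2$. The functional equation gives $v_t(z)=v_t(-\bar z)+o(1)$, so $v$ is symmetric. Taking Laplacians gives the convergence of $\nu_t$.
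\end{proof}

We call the measures obtained in this way the \emph{limit measures} of $L$.

\begin{lemma}\label{lem:transfer}
Let $A,A'\geq0$ and let $I$ be an open interval. If every limit measure satisfies $\nu\{x\in I,|y|<h\}\geq Ah-A'$ for all $h>0$, then $\nu_t$ satisfies the same inequality with an error $o(1+h)$, uniformly for $0\leq h\leq t/2$. The same holds for closed $I$ and the inequality $\nu\{x\in I,|y|\leq h\}\leq Ah+A'$.
\end{lemma}
\begin{proof}
The zeros with large imaginary part lie in a fixed vertical strip, so we may assume $I$ is bounded. Take a sequence of pairs $(t,h)$ along which the claim fails. If $h$ is bounded, pass to a subsequence with $h\to h'$ and $\nu_t\to\nu$. The hypothesis at $h'\mp\epsilon$ gives a contradiction. If $h\to\infty$, fix $H$ and pack or cover $[t-h,t+h]$ with $h/H+O(1)$ intervals of length $2H$. Their centres $t'$ have $\log t'\sim\log t$. The bounded case gives the claim with error $O(h/H)+o(h)$, and $H$ is arbitrary.
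\end{proof}

All our inequalities come from the following form of Green's identity.

\begin{lemma}\label{lem:green}
Let $v$ be a profile with measure $\nu$. Then $\nu\{|y-w|\leq1\}$ is bounded uniformly in $w\in\mathbb R$. Suppose that $u=v-|x|$ vanishes for $|x|\geq X$, and that $u(z)\leq m(x)$ with $m\geq0$ continuous. Let $\psi$ be continuous and exponentially decaying on a strip $|x|<X'$ with $X'>X$, and suppose $\Delta\psi$ is a finite positive measure there. Then
\[ \int\psi\,d\nu\leq\int_{\mathbb R}\psi(iy)\,dy+\frac12\int m\,\Delta\psi. \]
If $\psi$ is harmonic, equality holds.
\end{lemma}
\begin{proof}
The vertical translates of $v$ are precompact in $L^1_{\rm loc}$. This bounds both $\nu\{|y-w|\leq1\}$ and $\int_{|y-w|\leq1}|u|$. Let $\psi_\epsilon$ be a mollification of $\psi$. All its derivatives decay exponentially. Since $\frac12\Delta|x|$ is Lebesgue measure on the imaginary axis, a cutoff in $y$ gives
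\[ \int\psi_\epsilon\,d\nu-\int\psi_\epsilon(iy)\,dy=\frac12\int u\,\Delta\psi_\epsilon\leq\frac12\int_{|x|\leq X}m\,\Delta\psi_\epsilon. \]
Let $\epsilon\to0$. In the harmonic case apply the result to $\pm\psi$.
\end{proof}

We shall use the harmonic kernels
\[ \tau_r(x,y)=\frac{\sin(\pi x/r)}{2\bigl(\cosh(\pi y/r)+\cos(\pi x/r)\bigr)},\qquad K_R(z)=\frac1R\Re\sec\frac{\pi z}R, \]
defined for $|x|<r$ and $|x|<R/2$ respectively. The second counts all zeros; compare the harmonic majorants of Amberger \cite{Amberger}.

\begin{lemma}\label{lem:total}
Let $\nu$ be the measure of a profile, $w\in\mathbb R$, $R>1$ and $h>0$. Then
\[ \int K_R(z-iw)\,d\nu=1,\qquad\int\frac{\cos\pi x}{\cosh\pi(y-w)}\,d\nu\leq1, \]
and $2h-1\leq\nu\{|y|<h\}\leq\nu\{|y|\leq h\}\leq2h+1$.
\end{lemma}
\begin{proof}
The identity follows from Lemmas~\ref{lem:green} and~\ref{lem:kernels}(3). By the latter, the second integrand is at most $RK_R(z-iw)$. Also $\int_{-h}^hK_R(z-iw)\,dw$ differs from the indicator of $|y|<h$, or of $|y|\leq h$, by at most $\frac R2\bigl(K_R(z-ih)+K_R(z+ih)\bigr)$. Integrate and let $R\downarrow1$.
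\end{proof}

By Lemma~\ref{lem:transfer} we have, uniformly for $0\leq h\leq t/2$,
\begin{equation}\label{eq:total}
\Bigl|\frac{\pi N(t-h,t+h)}{d\log t}-h\Bigr|\leq\frac12+o(1+h).
\end{equation}

\section{Zero detection near the edge}\label{sec:edge}

Let $\omega$ be Lebesgue measure on $[-h,h]$ together with masses $2R/\pi$ at $\pm h$. By Lemma~\ref{lem:kernels}(1),(2),
\begin{equation}\label{eq:atoms}
\int\tau_R(x,y-w)\,d\omega(w)\geq x\qquad(0\leq x<R,\ |y|\leq h).
\end{equation}
The two point masses replace the integrals of $\arg L$ in Littlewood's lemma.

\begin{proof}[Proof of Theorem~\ref{thm:edge}]
Let $\nu$ be a limit measure, $x_0=1/2-r$ and $R>r$. Put $\psi(z)=\tau_R((x-x_0)_+,y)$. This is non-negative on the support of $\nu$ and vanishes on the imaginary axis. Its Laplacian is the measure $\partial_x\tau_R(0,y)\,dy$ on $x=x_0$, which is positive of mass $1$. Lemma~\ref{lem:green} and \eqref{eq:vmu} give $\int\psi(z-iw)\,d\nu\leq\mu(1-r)/d$ for all real $w$. Integrating against $\omega$ and using \eqref{eq:atoms}, we get
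\[ (r-\alpha)\,\nu\{x\geq\tfrac12-\alpha,\ |y|\leq h\}\leq\Bigl(2h+\frac{4R}\pi\Bigr)\frac{\mu(1-r)}d. \]
Let $R\downarrow r$ and apply Lemma~\ref{lem:transfer}.
\end{proof}

\begin{proposition}\label{prop:explicit}
Let $0<\alpha<r\leq1/2$, $\eta>0$ and $R=r+\eta$. Suppose that $(s-1)^mL(s)$ is entire for an integer $m\geq0$, and that the Dirichlet coefficients of $L'/L$ are bounded by $d\Lambda(n)$. Suppose also that $\log|L(1-r+iy)|\leq V(|y|)$ for all real $y$, with $V$ increasing and concave. Then for $0\leq h\leq t-R$,
\begin{align*}
\pi(r-\alpha)N(t-h,t+h,\alpha)\leq{}&\Bigl(h+\frac{2R}\pi\Bigr)V(t+R)\\
&+d\Bigl(3R\log\zeta(1+\eta)+\frac{4R^2}{\pi\eta}+1.8\Bigr)+0.3\,mR.
\end{align*}
\end{proposition}
\begin{proof}
Let $k(y)=\frac\pi{4R}\cosh^{-2}(\pi y/2R)$, a probability density. Ford's identity \cite[Lemma~2.2]{Ford} for the strip of half-width $R$ about $1+\eta+iw$ reads
\begin{align*}
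2\pi\sum_{\Re(\rho)>1-r}\tau_R\bigl(\Re(\rho)-1+r,\Im(\rho)-w\bigr)={}&2R\,\Re\frac{L'}L(1+\eta+iw)\\
&+\int k(y-w)\log\Bigl|\frac{L(1-r+iy)}{L(1+\eta+R+iy)}\Bigr|\,dy,
\end{align*}
where a pole counts with negative multiplicity. Both sides are continuous in the width, so no widths need be excluded. Integrate against $\omega$ translated by $t$. By \eqref{eq:atoms} the zeros contribute at least $2\pi(r-\alpha)N(t-h,t+h,\alpha)$. By Lemma~\ref{lem:kernels}(2) the pole subtracts at most $12mR\,\tau_R(r,R)<0.6\,mR$.

On $\sigma\geq1+\eta$ we have $|\log L|\leq d\log\zeta(1+\eta)$ and $|L'/L|\leq d/\eta$. So the term $L'/L$ contributes at most $4Rd\log\zeta(1+\eta)+8R^2d/(\pi\eta)$. Since $\int|y|k(y)\,dy<R$, concavity bounds the contribution of the left line by $(2h+4R/\pi)V(t+R)$. On the right line we integrate $\log L$ termwise and use $\sum\Lambda(n)/(n\log^2n)<1.8$, as in \cite{Fiori}. That line contributes at most $3.6d+\frac{4R}\pi d\log\zeta(1+\eta)$. Add these bounds and divide by $2$.
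\end{proof}

\section{Rectangles about the critical line}\label{sec:rect}

Put $a=1/2-\alpha_0$ and $b=1/2-\alpha$, so that $\kappa=1-a/b$. Let
\[ \mathcal R=\{z:|x|<b,\ |y|<h\}. \]
For $r\geq2b$ and $H\geq0$ our zero detectors are
\begin{equation}\label{eq:detector}
\phi(z)=\tau_r(b-|x|,y),\qquad\Phi(z)=\int_{-H}^H\phi(z-iw)\,dw,
\end{equation}
defined for $|x|<b+r$. The function $\phi$ has the sign of $b-|x|$, and its Laplacian is the measure $-2\partial_x\tau_r(b,y)\,dy$ on the imaginary axis. As $b\leq r/2$, Lemma~\ref{lem:kernels}(1) shows that $-\Delta\phi$ is positive of mass $2$, and that $\int\phi(x+iy)\,dy=b-|x|$.

\begin{proposition}\label{prop:rect}
The measure of a profile of height at most $a$ satisfies $\nu(\mathcal R)\geq2\kappa(h-h_0)$.
\end{proposition}
\begin{proof}
We may assume $h>h_0$. Take $r<1$ slightly larger than $\max(2b,\alpha)$, so that $b+r>1/2$ and
\[ H=h-\frac r\pi\log\frac1{b-a} \]
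lies in $(0,h)$. Lemma~\ref{lem:green}, applied to translates of $-\phi$ with $m=a$, gives $\int\phi(z-iw)\,d\nu\geq b-a$. Hence
\begin{equation}\label{eq:lower} \int\Phi\,d\nu\geq2H(b-a). \end{equation}

We now bound this integral from above. The region $b\leq|x|\leq1/2$ contributes at most $0$, and $\mathcal R$ contributes at most $b\,\nu(\mathcal R)$. For $|x|<b$ we have $0<(b-|x|)/r\leq1/2-|x|$, and so $\phi(z)\leq e^{-\pi|y|/r}\cos\pi x$. Therefore, for $|x|<b$ and $y\geq h$,
\[ \Phi(z)\leq\frac r\pi e^{-\pi(y-H)/r}\cos\pi x\leq\frac r\pi(b-a)\frac{\cos\pi x}{\cosh\pi(y-h)}. \]
By Lemma~\ref{lem:total} this region contributes at most $\frac r\pi(b-a)$. The same holds for $y\leq-h$. Comparing with \eqref{eq:lower} gives
\[ b\,\nu(\mathcal R)\geq2(b-a)\Bigl(h-\frac r\pi\log\frac e{b-a}\Bigr). \]
Let $r\downarrow\max(2b,\alpha)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
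By \eqref{eq:vmu}, every limit of $v_t$ has height at most $a$. The inequality follows from Proposition~\ref{prop:rect} and Lemma~\ref{lem:transfer}.

For the converse, convexity of $\mu$ gives $\alpha_L\geq0$. With \eqref{eq:vmu} it also gives $v\leq1/2$ on $|x|\leq1/2$ for every limit $v$. Suppose $\alpha_L=0$, and take a limit along a sequence with $v_t(0)\to1/2$. The sub-mean value inequality gives $v(0)\geq1/2$. By the maximum principle $v$ is constant on $|x|<1/2$, so $\nu$ vanishes there. Along this sequence $M(t-h,t+h,\alpha)=o(\log t)$ for all fixed $\alpha,h>0$.
\end{proof}

\section{Extremal examples}\label{sec:extremal}

We first show that Proposition~\ref{prop:rect} is sharp for profiles, and then approximate an arbitrary profile by an $L$-function.

\subsection{Extremal profiles}

We keep the notation of Section~\ref{sec:rect}, with $0<a<b<1/2$.

\begin{lemma}\label{lem:ex1}
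There is a profile of height at most $a$ with $\nu(\mathcal R)\leq2\kappa(h-h_1)_+$.
\end{lemma}
\begin{proof}
If $\kappa\geq1/3$ then $h_1=0$, and we take $v=\max(|x|,a+\kappa|x|)$. Otherwise define $\Phi$ by \eqref{eq:detector} with $r=2b$ and $H=(h-h_1)_+$. Put $k=\pi/(2b)$ and
\[ \Psi(z)=\Phi(z)+\frac2ke^{-kH}\cos(kx)\cosh(ky). \]
This is non-negative and superharmonic on $|x|<b$, and vanishes on $|x|=b$. So we obtain a profile by setting $v=\max(|x|,b-\kappa\Psi)$ for $|x|<b$ and $v=|x|$ elsewhere. Since
\[ b-\Phi(iy)=\int_{|w|>H}\frac{dw}{2\cosh k(y-w)}\leq\frac2ke^{-kH}\cosh(ky), \]
we have $\Psi(iy)\geq b$, and hence $v(iy)\leq b-\kappa b=a$.

From $\Phi\leq b-|x|$ and $\cos(kx)\leq k(b-|x|)$ we get $\Psi\leq(b-|x|)(2+e^{k(|y|-H)})$. On $\mathcal R$ we have $|y|-H<h_1$, so $\kappa\Psi<b-|x|$ and $v=b-\kappa\Psi$ there. As $-\Delta\Psi$ has total mass $4H$, it follows that $\nu(\mathcal R)\leq2\kappa H$.
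\end{proof}

The next example accounts for the change in $h_0$ at $\alpha=1/3$.

\begin{lemma}\label{lem:ex2}
Let $\alpha/2<\alpha'<\alpha$. There is $c=c(\alpha,\alpha')>0$ such that, for each $h>0$, some profile of height at most $b-2ce^{-\pi h/\alpha'}$ is harmonic in a neighbourhood of $\overline{\mathcal R}$.
\end{lemma}
\begin{proof}
Let $k=\pi/\alpha'$, so that $\sin(k\alpha)<0$. The harmonic function $E(z)=\Re\int_0^ze^{w^2}dw$ vanishes on the imaginary axis, where $\partial_xE>0$. Both $E$ and $\partial_xE$ are $O(e^{-y^2})$ for $0\leq x\leq1/2$. Put
\[ U(z)=\int_{-h-C}^{h+C}E(z-iw)\cosh(kw)\,dw. \]
Taken over all of $\mathbb R$, the integral equals $k^{-1}\sqrt\pi e^{k^2/4}\sin(kx)\cosh(ky)$, as one sees by differentiating in $x$. For $|y|\leq h$ the omitted part is $O\bigl(\cosh(ky)\int_C^\infty e^{kw-w^2}dw\bigr)$. So we can fix $C$, independently of $h$, such that $U(\alpha+iy)\leq-c'<0$ for $|y|\leq h$. Also $|U|,|\partial_xU|\leq C'e^{kh}$ for $0\leq x\leq1/2$. Here $c'$ and $C'$ do not depend on $h$.

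Let $\eta=be^{-kh}/(2C')$. Set $v_0=|x|+\eta U(\frac12-|x|+iy)$ for $|x|\leq1/2$, and $v_0=|x|$ elsewhere. This is continuous, increasing in $|x|$, and harmonic off the lines $x=0,\pm1/2$. Across those lines $\partial_xv_0$ jumps upwards. So $v_0$ is a profile of height at most $b/2$. On $\overline{\mathcal R}$ it is at most $b-\eta c'\leq b-3ce^{-kh}$, for a suitable $c\leq b/4$. Hence it is at most $b-2ce^{-kh}$ on a slightly larger symmetric rectangle. In that rectangle, replace $v_0$ by the harmonic function with the same boundary values.
\end{proof}

\subsection{Prescribing the zeros}

Write $\ang t=2+|t|$. We split a function by a Cauchy integral to obtain the functional equation, and use a contraction to obtain the Dirichlet series. Related flexibility appears in the Beurling zeta functions of \cite{DMV} and in the Fourier interpolation of \cite{KNS}.

\begin{proposition}\label{prop:construct}
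Let $9/10<\sigma_1<\sigma_2<1$ and $\vartheta\geq0$, and let $d$ be a positive multiple of $4$ with $(\sigma_2-\sigma_1-\vartheta)d\geq12$. Let $B$ be holomorphic on $0<\sigma<1$ and real on $\sigma=1/2$, with $|B|\leq1$ and $|B(\sigma_1+it)|\gg\ang t^{-\vartheta d/2}$. Then there is an entire $L$ of degree $d$ in the Selberg class such that $L/B$ is holomorphic on $1-\sigma_1<\sigma<\sigma_1$ and
\[ L(\tfrac12+it)\ll|B(\tfrac12+it)|\ang t^{d/4}. \]
\end{proposition}
\begin{proof}
Let $Q$ be large. Until it is fixed, implied constants are independent of $Q$. Put
\[ \gamma(s)=Q^s\Gamma(1+s)^{d/2},\qquad W(s)=Q^{1/2-s}\Bigl(\frac{\Gamma(2-s)}{\Gamma(1+s)}\Bigr)^{d/4}. \]
Then $W(s)^2=\gamma(1-s)/\gamma(s)$ and $W(s)\overline{W(1-\bar s)}=1$. For $0\leq\sigma\leq1$ we have $|W(s)|\asymp(Q\ang t^{d/2})^{1/2-\sigma}$.

\emph{The Dirichlet series.} Let $\mathcal B$ be the Banach space of holomorphic $F$ on $\sigma_2<\sigma<1$ with $\|F\|=\sup\ang t^3|F(s)|<\infty$. Let $P=-\zeta'/\zeta$. By \cite{OpenAI} and the partial fraction formula \cite[Theorem~9.6(A)]{Titchmarsh}, $P$ is holomorphic on $\sigma\geq9/10$ except for a simple pole of residue $1$ at $s=1$, and $P\ll\log\ang t$ there away from the pole. For $F\in\mathcal B$ define
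\[ I^\pm(s)=\frac1{2\pi i}\int_{\Re(w)=c}F(w)P(1+s-w)\,dw,\qquad\sigma_2<c<1, \]
with $c<\sigma$ for $I^+$ and $c>\sigma$ for $I^-$. Then $I^-$ is holomorphic on $9/10<\sigma<1$, while for $\sigma>\sigma_2$
\begin{equation}\label{eq:bn}
I^+(s)=\sum_nb_nn^{-s},\qquad b_n=\frac{\Lambda(n)}{2\pi i}\int_{\Re(w)=c}F(w)n^{w-1}dw\ll\|F\|\Lambda(n)n^{c-1}.
\end{equation}
The residue at $w=s$ gives $I^+=I^-+F$ on $\sigma_2<\sigma<1$. For each $s$, one of $I^\pm$ can be computed with $|\sigma-c|\geq(1-\sigma_2)/3$. Hence $|I^-(s)|\leq A\|F\|\log\ang t$ on $9/10<\sigma<1$, for some constant $A$.

Put $D_F=\exp I^-$. For $F,F'$ in the ball $\|F\|\leq1/A$ we have
\begin{equation}\label{eq:D}
|D_F|^{\pm1}\leq\ang t,\qquad|D_F^{\pm1}-D_{F'}^{\pm1}|\ll\ang t^2\|F-F'\|.
\end{equation}

\emph{The splitting.} Let $C^+(s)$ for $\sigma>\sigma_1$, and $C^-(s)$ for $\sigma<\sigma_1$, denote
\[ \frac1{2\pi i}\int_{\Re(w)=\sigma_1}\frac{D_F(w)}{B(w)W(w)}\,\frac{e^{(w-s)^2}}{w-s}\,dw. \]
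For $0<\sigma<1$ the Gaussian factor gives
\begin{equation}\label{eq:C}
C^\pm(s)\ll Q^{\sigma_1-1/2}\ang t^{1+(\sigma_1-1/2+\vartheta)d/2}\,|\sigma-\sigma_1|^{-1}.
\end{equation}
Define
\begin{equation}\label{eq:L}
L(s)=B(s)W(s)\bigl(C^-(s)+\overline{C^-(1-\bar s)}\bigr)\qquad(1-\sigma_1<\sigma<\sigma_1).
\end{equation}
By its form, $L$ satisfies $L(s)=W(s)^2\overline{L(1-\bar s)}$. Deforming the contour locally continues $C^-$ across $\sigma=\sigma_1$ as $C^++D_F/(BW)$. So $L$ continues to $\sigma_1<\sigma<1$ as $D_F+J_F$, where
\[ J_F(s)=B(s)W(s)\bigl(C^+(s)+\overline{C^-(1-\bar s)}\bigr). \]

\emph{The contraction.} On $\sigma_2<\sigma<1$, the bound \eqref{eq:C} and the hypothesis on $d$ give $J_F\ll Q^{\sigma_1-\sigma_2}\ang t^{-5}$. In the same way \eqref{eq:D} gives $J_F-J_{F'}\ll Q^{\sigma_1-\sigma_2}\ang t^{-4}\|F-F'\|$. Using \eqref{eq:D} again,
\[ \|J_F/D_F\|\ll Q^{\sigma_1-\sigma_2},\qquad\|J_F/D_F-J_{F'}/D_{F'}\|\ll Q^{\sigma_1-\sigma_2}\|F-F'\|. \]
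For large $Q$ the map $F\mapsto\log(1+J_F/D_F)$ is therefore a contraction of the ball. Its fixed point has $\|F\|\ll Q^{\sigma_1-\sigma_2}$, and for this $F$
\[ L=D_F+J_F=D_Fe^F=\exp I^+\qquad(\sigma_2<\sigma<1). \]
Thus $L$ continues to the right as the Euler product $\exp\sum b_nn^{-s}$. By \eqref{eq:bn} we can fix $Q$ so large that $|b_{p^j}|\leq1/j$ for all prime powers. Comparison with $\zeta$ then gives $|a_n|\leq1$.

Since $W$ is holomorphic for $\sigma<2$, the functional equation continues $L$ to an entire function. It is bounded for $\sigma\geq(1+\sigma_2)/2$. By \eqref{eq:D} and \eqref{eq:C}, $|\sigma-\sigma_1||L(s)|$ is polynomially bounded for $1/2\leq\sigma<1$. The sub-mean value inequality for $\log|L|$ on discs of fixed radius removes the factor $|\sigma-\sigma_1|$. So $L$ has finite order and lies in the Selberg class. The last two assertions follow from \eqref{eq:L} and \eqref{eq:C}, as the exponent of $\ang t$ in \eqref{eq:C} is less than $d/4$.
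\end{proof}

To avoid \cite{OpenAI}, take $P=\zeta$ and $D_F=1+I^-$, and use the map $F\mapsto J_F$. Now $I^-\ll\|F\|\ang t$, so the bounds for $J_F$ still hold and the map is a contraction. Its fixed point gives $L=1+I^+$. This has bounded coefficients, $a_1\neq0$, and all the stated properties except the Euler product.

\subsection{Application to short intervals}

The next result is a converse to Lemma~\ref{lem:compact}. It controls the zeros in both coordinates near a sequence of heights, while keeping the subconvex bound at all heights.

\begin{theorem}\label{thm:realise}
Let $\nu$ be the measure of a profile $v$ of height at most $a$, let $f$ be continuous with compact support, and let $\epsilon>0$. For every sufficiently large $d$ divisible by $4$ there are $Y>0$ and an entire $L$ of degree $d$ in the Selberg class such that
\[ \frac2d\mu(1/2)\leq a+\epsilon,\qquad\limsup_{n\to\infty}\Bigl|\int f\,d\nu_{nY}-\int f\,d\nu\Bigr|\leq\epsilon. \]
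\end{theorem}
\begin{proof}
For $\lambda<1$ the function $\lambda v(z/\lambda)$ is a profile of height at most $a$, and its measure tends vaguely to $\nu$ as $\lambda\uparrow1$. So we may assume $v=|x|$ for $|x|\geq X$, where $X<1/2$. Fix $\sigma_1$ with $\max(9/10,X+1/2)<\sigma_1<1$, and let $\delta>0$ be small.

Let $G(z,w)$ be the Green function of the strip $|x|<1/2$, with $\Delta_wG=-2\pi\delta_z$. It decays exponentially, and $\int G(z,iy)\,dy=\pi(\frac12-|\Re(z)|)$. Let $g_1(w)=G(\sigma_1-\frac12,w)/\pi$. Let $g_2(w)$ be the mean of $G(z,w)/\pi$ over $|z|=\delta$, and let $g_3=K_2$. Then $g_2$ is continuous, $g_2\leq G(0,\cdot)/\pi$, and $-\Delta g_2$ is positive of mass $2$. Write $g*\nu(y)=\int g(w-iy)\,d\nu(w)$. By Lemma~\ref{lem:green},
\[ g_1*\nu=1-\sigma_1,\qquad g_2*\nu\geq\tfrac12-a-\delta,\qquad g_3*\nu=1. \]

We next make $\nu$ periodic. Let $\chi(y)=(1-|y|/Y)_+$, and let $\nu^Y$ be the sum of the translates of $\chi(\Im(w))\,d\nu(w)$ by $inY$, $n\in\mathbb Z$. The translates of $\chi$ form a partition of unity with Lipschitz constant $1/Y$, and $\nu$ has bounded mass on unit intervals. So for each $g\in\{f,g_1,g_2,g_3\}$, uniformly in $y$,
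\[ g*\nu^Y(y)=\sum_n\chi(y-nY)\,g*\nu(y-nY)+O(1/Y). \]
Fix $Y$ large. Cut one period into small pieces and move the mass of each piece to one of its points, respecting the symmetry $w\mapsto-\bar w$. By uniform continuity and exponential decay, this changes each $g*\nu^Y$ by a uniformly small amount. We obtain a symmetric measure $\nu'=\sum_{j,n}c_j\delta_{w_j+inY}$ on $|x|\leq X$, with finitely many $j$, such that $|\int f\,d\nu'-\int f\,d\nu|\leq\delta$ and
\begin{equation}\label{eq:three}
g_1*\nu'\leq(1+\delta)(1-\sigma_1),\qquad g_2*\nu'\geq\tfrac12-a-2\delta,\qquad g_3*\nu'\geq1-\delta.
\end{equation}

Let $Z$ consist of the points $\frac12+w_j+inY$ with multiplicities $\lfloor(1-\delta)c_j\frac d{2\pi}\log\ang n\rfloor$. For $g=g_1,g_2$,
\begin{equation}\label{eq:sumZ}
\sum_{\rho\in Z}g(\rho-\tfrac12-it)=(1-\delta)\frac{d\log\ang t}{2\pi}\,g*\nu'(t)+O(1).
\end{equation}
Let $B$ be the Blaschke product of the strip $0<\sigma<1$ with zeros $Z$, so that $-\log|B(s)|$ is the convergent sum $\sum_{\rho\in Z}G(s-\frac12,\rho-\frac12)$. By symmetry we may normalise $B$ to be real on the critical line. By \eqref{eq:three} and \eqref{eq:sumZ},
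\[ |B(\sigma_1+it)|\gg\ang t^{-\vartheta d/2},\qquad|B(\tfrac12+it)|\ll\ang t^{-(1-\delta)(1/2-a-2\delta)d/2}, \]
where $\vartheta=(1-\delta^2)(1-\sigma_1)$. Choose $\sigma_2$ with $\sigma_1+\vartheta<\sigma_2<1$. This choice does not depend on $d$, so Proposition~\ref{prop:construct} applies for large $d$. It gives $L$ vanishing on $Z$, with
\[ \tfrac2d\mu(1/2)\leq\tfrac12-(1-\delta)(\tfrac12-a-2\delta)\leq a+3\delta. \]

Let $\nu''$ be a limit measure of $L$ along $t=nY$. Then $\nu''-(1-\delta)\nu'$ is a positive measure. By Lemma~\ref{lem:total} and \eqref{eq:three}, the integral of $g_3$ against it is at most $1-(1-\delta)^2\leq2\delta$. Since $|f|\ll_fg_3$ on $|x|\leq1/2$, we get $\int f\,d\nu''=\int f\,d\nu+O_f(\delta)$. Take $\delta$ small enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
Apply Lemma~\ref{lem:ex1} with $a$ slightly decreased and $b,h$ slightly increased. Its bound is continuous in these parameters. Choose a continuous $f$ with $0\leq f\leq1$ which equals $1$ on $\overline{\mathcal R}$ and is supported in the enlarged rectangle. Then
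\[ \frac{\pi M(t-h,t+h,\alpha)}{d\log t}\leq\frac12\int f\,d\nu_t, \]
and Theorem~\ref{thm:realise} gives the first assertion. For the last assertion we may assume $\alpha'>\alpha/2$. The condition on $h$ says that $b-a\leq ce^{-\pi h/\alpha'}$. So the profile of Lemma~\ref{lem:ex2} has height less than $a$, and we argue in the same way. Finally, if $\alpha\leq1/3$ then
\[ h_0-h_1=\frac{2b}\pi\log\frac e{b\max(\kappa,1-2\kappa)}\leq\frac{2b}\pi\log\frac{3e}b\leq\frac{\log(6e)}\pi<0.9.\qedhere \]
\end{proof}

\appendix
\section{Bounds for the kernels}\label{sec:kernels}

\begin{lemma}\label{lem:kernels}
\begin{enumerate}
\item For $|x|<r$ we have $\int_{\mathbb R}\tau_r(x,y)\,dy=x$ and $\int_{\mathbb R}\partial_x\tau_r(x,y)\,dy=1$. For $|x|\leq r/2$ we have $\partial_x\tau_r>0$.
\item For $0\leq x<r$ and $y\geq0$ we have $\int_y^\infty\tau_r(x,w)\,dw\leq\frac{2r}\pi\tau_r(x,y)$.
\item For $|x|<R/2$ we have $\int_{\mathbb R}K_R(x+iy)\,dy=1$,
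\[ K_R(z)\geq\frac{\cos(\pi x/R)}{R\cosh(\pi y/R)},\qquad\int_{|y|}^\infty K_R(x+iw)\,dw\leq\frac R2K_R(z). \]
\end{enumerate}
\end{lemma}
\begin{proof}
By scaling, take $r=R=\pi$. Then $\tau_\pi=\frac12\Re\tan(z/2)$, and
\[ \partial_x\tau_\pi=\frac14\Re\sec^2\frac z2=\frac{1+\cos x\cosh y}{2(\cosh y+\cos x)^2}. \]
Since $\tan(z/2)\to\pm i$ as $y\to\pm\infty$, this has integral $1$. Together with $\tau_\pi(0,y)=0$, that proves (1).

For $w\geq y\geq0$ the ratio $(\cosh y+c)/(\cosh w+c)$ is non-decreasing in $c>-1$. So (2) follows from
\[ \int_y^\infty\frac{\cosh y+1}{\cosh w+1}\,dw=1+e^{-y}\leq2. \]

For (3), take $y\geq0$ and write $\sinh y+i\cos x=\varrho e^{i\theta}$, where $0<\theta\leq\pi/2$ and $\varrho\leq\cosh y$. Then
\[ \pi K_\pi(z)=\frac{\cos x\cosh y}{\varrho^2}=-\frac{\partial\theta}{\partial y}. \]
This gives the lower bound. It also shows that the tail integral is $\theta/\pi$, which equals $1/2$ at $y=0$. Finally $\pi K_\pi(z)\geq\sin\theta\geq2\theta/\pi$.
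\end{proof}

\begin{thebibliography}{99}
\bibitem{Amberger} V. Amberger, \emph{Estimating the number of zeros of Dedekind zeta-functions}, arXiv:2510.27444.
\bibitem{Banks} W. D. Banks, \emph{The Alp\"oge--Claude proof of the Riemann hypothesis}, arXiv:2612.09198.
\bibitem{BMN} A. R. Booker, M. B. Milinovich and N. Ng, \emph{Subconvexity for modular form $L$-functions in the $t$ aspect}, Adv. Math. 341 (2019), 299--335.
\bibitem{Bourgain} J. Bourgain, \emph{Decoupling, exponential sums and the Riemann zeta function}, J. Amer. Math. Soc. 30 (2017), 205--224.
\bibitem{DMV} H. G. Diamond, H. L. Montgomery and U. M. A. Vorhauer, \emph{Beurling primes with large oscillation}, Math. Ann. 334 (2006), 1--36.
\bibitem{Fiori} A. Fiori, \emph{Zero density theorems for short intervals}, arXiv:2609.22624.
\bibitem{Ford} K. Ford, \emph{Zero-free regions for the Riemann zeta function}, Number Theory for the Millennium II, A K Peters, 2002, 25--56.
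\bibitem{Good} A. Good, \emph{The square mean of Dirichlet series associated with cusp forms}, Mathematika 29 (1982), 278--295.
\bibitem{HB} D. R. Heath-Brown, \emph{Convexity bounds for $L$-functions}, Acta Arith. 136 (2009), 391--395.
\bibitem{Hormander} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, Springer, 1983.
\bibitem{KNS} A. Kulikov, F. Nazarov and M. Sodin, \emph{Fourier uniqueness and non-uniqueness pairs}, arXiv:2306.14013.
\bibitem{Liu} B. Liu, \emph{Two alternative proofs of Artin holomorphy and the extended Riemann hypothesis, with applications}, arXiv:2612.28560.
\bibitem{Nelson} P. D. Nelson, \emph{Bounds for standard $L$-functions}, arXiv:2109.15230.
\bibitem{OpenAI} OpenAI, \emph{The quasi-Riemann hypothesis: a zero-free half-plane $\Re s>7/8$}, preprint, 30 September 2026, \url{github.com/openai/math}.
\bibitem{Rudnick} Z. Rudnick, \emph{On the asymptotic distribution of zeros of modular forms}, arXiv:math/0506267.
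\bibitem{Sono} K. Sono, \emph{Criteria for the quasi-Riemann hypothesis for automorphic $L$-functions}, arXiv:2612.41354.
\bibitem{ST} K. Soundararajan and J. Thorner, \emph{Weak subconvexity without a Ramanujan hypothesis}, Duke Math. J. 168 (2019), 1231--1268.
\bibitem{Titchmarsh} E. C. Titchmarsh, \emph{The Theory of the Riemann Zeta-Function}, 2nd ed., Oxford, 1986.
\bibitem{Yang} L. Yang, \emph{Relative trace formula, subconvexity and quantitative nonvanishing of Rankin--Selberg $L$-functions for $\mathrm{GL}(n+1)\times\mathrm{GL}(n)$}, arXiv:2309.07534 (revised version).
\end{thebibliography}

\end{document}
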